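# Tight treewidth bounds for embedding graphs of low highway dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** Feldmann, Fung, Könemann and Post embedded graphs of highway dimension $k$ and aspect ratio $\alpha$, with expected distortion $1+\varepsilon$, into graphs of treewidth $(\log\alpha)^{O(\log^2(k/\varepsilon\lambda)/\lambda)}$. Their proof needs the definition of highway dimension to be strengthened by a "violation" $\lambda>0$. We show that the correct bound is $(\log n/\varepsilon)^{\Theta(\log k)}$. The upper bound needs no violation and assumes only locally sparse shortest path covers. The lower bound holds for all $k$ above an absolute constant, even under the most restrictive definitions.

## 1. Introduction

Input graphs are connected and undirected, with positive edge lengths and $n\ge2$ vertices. We write $d$ for the shortest-path metric, $B(v,r)$ for a closed ball, and $\alpha$ for the ratio of the largest to the smallest nonzero distance. Logarithms are base 2.

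A *stochastic embedding with distortion $1+\varepsilon$* is a random weighted graph $H$ with $V(H)\supseteq V$ such that, for all $u,v\in V$, we always have $d_H(u,v)\ge d(u,v)$, and $\mathbb E\,d_H(u,v)\le(1+\varepsilon)d(u,v)$. Its treewidth is the largest treewidth in its support.

We consider four definitions of "highway dimension at most $k$". Each is required for all $r>0$ and all vertices $v$.

* **(H1)** [1, 11] For a fixed $c\ge4$, some $k$ vertices of $B(v,cr)$ hit all shortest paths of length more than $r$ contained in $B(v,cr)$. The *violation* is $\lambda=c-4$.
* **(H2)** [3] Some $k$ vertices hit every path that extends, by at most one vertex at each end, to a shortest path of length more than $r$ meeting $B(v,2r)$.
* **(H3)** [2] Some $k$ vertices hit all shortest paths of length in $(r,2r]$ meeting $B(v,2r)$.
* **(H4)** [1, 8] There is a set $S_r$, independent of $v$, that hits all shortest paths of length in $(r,2r]$ and has $|S_r\cap B(v,2r)|\le k$.

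Each of (H1) and (H2) implies (H3). In turn (H3) implies (H4): take $S_r$ of minimum size, and note that $S_r\cap B(v,2r)$ can be exchanged for the set given by (H3). So (H4) is the weakest assumption.

### Previous results

The best bound I know of is the following. It is also the one quoted in the 2026 paper of Feldmann and Filtser [10].

> **Theorem (Feldmann, Fung, Könemann, Post [11]).** Under (H1) with $\lambda>0$, there is a polynomial-time stochastic embedding with distortion $1+\varepsilon$ and treewidth $(\log\alpha)^{O(\log^2(k/\varepsilon\lambda)/\lambda)}$.

It builds on Talwar's bound $(\Delta\log\alpha/\varepsilon)^{O(\Delta)}$ for doubling dimension $\Delta$ [16]. Later work gave:

* embeddings with an additive error depending on the distance to a depot [4];
* approximation schemes that bypass the embedding [10, 12];
* treewidth $O(\log\alpha)$ for $k=1$ under (H4), by Disser, Feldmann, Klimm and Könemann [8], who point out that the theorem above does not apply to (H4).

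For planar and minor-free graphs, Le [14] recently obtained treewidth $O(\log n/\varepsilon)$, and $\Omega(\log n)$ is necessary [6]. I know of no previous superconstant lower bound for bounded highway dimension.

### New results

Put $\Lambda=\min\{\log n,\ \log(2k)\log(2\alpha)\}$.

**Theorem 1 (upper bound).** Let $G$ satisfy any of (H1)–(H4), and let $\varepsilon\in(0,1]$. Then $G$ has a stochastic embedding with $V(H)=V$, distortion $1+\varepsilon$, and treewidth
$$(2\Lambda/\varepsilon)^{O(\log 2k)}.$$
Given $G$, $k$ and $\varepsilon$, the embedding and its tree decomposition can be sampled in polynomial time.

Compared with [11], the exponent drops from $\log^2(k/\varepsilon\lambda)/\lambda$ to $\log k$, the hypothesis is weaker, and the aspect ratio may be replaced by $n$. The new exponent is optimal up to a constant factor.

**Theorem 2 (lower bound).** For all integers $b\ge2$ and $D\ge1$ there is a graph $G_{b,D}$ with $n\le2(2b)^D$ and $2^D\le\alpha\le2^{D+2}$ such that:

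1. It satisfies (H1) for every $c\in[4,8]$, and (H2)–(H4), with $k=257b^{10}$.
2. For every $\varepsilon\ge2^{-D/4}$, every stochastic embedding with distortion $1+\varepsilon$ has treewidth at least
$$\frac14\Big(\frac{D}{512\,\varepsilon}\Big)^{\log b}-1 .$$

Given $k\ge2^{19}$ and $\varepsilon\in(0,1]$, take $b=\lfloor k^{1/19}\rfloor$ and $D$ large. Then $257b^{10}\le k$ and $\log n\le3D^2$, so the lower bound is $(\log n/\varepsilon)^{\Omega(\log k)}$. **Thus the optimal treewidth is $(\log n/\varepsilon)^{\Theta(\log k)}$.** Theorem 2 also allows $\varepsilon>1$, so any constant distortion already needs treewidth $(\log n)^{\Omega(\log k)}$. The absolute constants are not optimized.

**Theorem 3 (treewidth of the graph itself).** If $G$ satisfies (H4) and every edge is a shortest path, then $\mathrm{tw}(G)\le(2\alpha)^{O(\log 2k)}$. Every edge of $G_{b,D}$ is a shortest path, and $\mathrm{tw}(G_{b,D})\ge\frac14(\alpha/8)^{\log b}-1$.

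These theorems answer three questions from the conclusion of [11]:

* Definition (H3) does suffice for an embedding.
* The treewidth of the embedding cannot be bounded in terms of $k$ and $\varepsilon$ alone.
* The treewidth of $G$ itself need not be $O(\log^k\alpha)$. (In [8] a bound polylogarithmic in $\alpha$ was argued to be unlikely.)

### Methods and credit

The division into *towns* and a *sprawl* comes from [11], and hierarchical routing through portals follows [16]. The main new step is Lemma 7. It grows a hub set in rounds and removes a town whenever some point fails to get closer to that set. We cut the sprawl with the random partition of Calinescu, Karloff and Rabani [5], analysed as in Fakcharoenphol, Rao and Talwar [9].

The graphs $G_{b,D}$ are discrete versions of Laakso's spaces [13], with lengths chosen so that shortest paths merge. Finding subdivisions at every scale and summing their contributions follows Carroll and Goel [6]; see also [7].

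## 2. Hubs

We prove the upper bound for finite metric spaces $(X,d)$. A point $h$ *$\eta$-serves* a pair $x,y$ if
$$d(x,h)+d(h,y)\le(1+\eta)\,d(x,y).$$
A set serves a pair if one of its points does.

For nonempty $P\subseteq X$ and $r>0$, an *$\eta$-hub set for $(P,r)$* is a set that $\eta$-serves all pairs with
$$r<d(x,y)\le2r\qquad\text{and}\qquad d(x,P)+d(x,y)+d(y,P)\le4r. \tag{1}$$
Let $\kappa(\eta)\ge1$ be any integer such that every $(P,r)$ has an $\eta$-hub set of size at most $\kappa(\eta)|P|$.

**Theorem 4.** Let $(X,d)$ be an $n$-point metric space and $\varepsilon\in(0,1]$. Put $k=\kappa(1/20)$ and $\eta=\min\{\varepsilon/2,1/20\}$. There is a stochastic embedding with $V(H)=X$, distortion $1+\varepsilon$, and treewidth
$$\kappa(\eta)\cdot(2\Lambda/\varepsilon)^{O(\log2k)}.$$
It can be sampled in polynomial time if the hub sets can be computed in polynomial time.

Theorem 4 also covers the relaxed highway dimension $h(\cdot)$ of Feldmann and Filtser [10]. Their definition provides, for every $p$ and $r$, a set of $h(\eta)$ vertices that $\eta$-serves every pair at distance more than $r$ having a shortest path inside $B(p,4r)$. For a pair satisfying (1), every shortest path lies in $B(p,4r)$, where $p\in P$ is nearest to $x$. Taking the union over $p\in P$ shows that we may use $\kappa(\eta)=h(\eta)$.

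Theorem 1 follows from Theorem 4 and the next lemma, using $\kappa(\eta)=16k^3$ for all $\eta$.

**Lemma 5.** Suppose $G$ satisfies (H4). For every $(P,r)$:

(a) some set of at most $k|P|$ vertices hits every shortest path between every pair satisfying (1);

(b) a $0$-hub set of size at most $16k^3|P|$ can be computed in polynomial time.

*Proof.* Let $U=\{z:d(z,P)\le2r\}$. If $x,y$ satisfy (1) and $z$ lies on a shortest $x$–$y$ path, then
$$2d(z,P)\le d(x,P)+d(x,y)+d(y,P)\le4r.$$
So the path lies in $U$, and $S_r\cap U$ proves (a).

For (b), choose one shortest path per pair by an infinitesimal lexicographic perturbation of the lengths. Any two chosen paths meet in a subpath or not at all, and the chosen paths from one vertex form a tree.

By linear programming, find vertex weights $\mu\ge0$ such that every chosen path of length in $(r,2r]$ has weight at least $1$, and every ball of radius $2r$ has weight at most $k$. The indicator of $S_r$ shows that this is feasible. Note that $\mu(U)\le k|P|$.

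Let $\mathcal Q$ be the family of chosen paths of length in $(r,2r]$ contained in $U$. It suffices to hit $\mathcal Q$. Greedily take a maximal $\mathcal F\subseteq\mathcal Q$ whose pairwise intersections have weight less than $1/4$.

At most $4k$ members of $\mathcal F$ pass through any vertex $v$. Indeed, each such member contains a subpath starting at $v$ of weight at least $1/2$. Any two of these subpaths meet in a common prefix of weight less than $1/4$. Delete from each the longest prefix it shares with another. What remains are disjoint subsets of $B(v,2r)$, each of weight more than $1/4$. Hence
$$|\mathcal F|\le\sum_{Q\in\mathcal F}\mu(Q)\le4k\,\mu(U)\le4k^2|P|.$$

Walk along each member of $\mathcal F$, and mark each vertex at which the running weight reaches or passes a new positive multiple of $1/4$. Each member has weight at most $k$, so it receives at most $4k$ marks. Each of its subpaths of weight at least $1/4$ contains a mark. By maximality, every path of $\mathcal Q$ shares such a subpath with a member of $\mathcal F$. So the marks hit $\mathcal Q$. ∎

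Call a pair $x,y$ **$(P,a)$-protected** if
$$d(x,y)\ge a\qquad\text{and}\qquad d(x,P)+d(y,P)\le\tfrac83\,d(x,y).$$
Protection is preserved when $P$ grows or $a$ decreases.

**Lemma 6.** For $0<a\le a'$, there is a set $W_\eta(P,a,a')$ of size at most
$$\kappa(\eta)\,|P|\,\big(1+\lfloor\log_{12/11}(a'/a)\rfloor\big)$$
that $\eta$-serves all $(P,a)$-protected pairs at distance at most $a'$.

*Proof.* Let $r_s=(11/12)^sa'$. Take the union of hub sets for $(P,r_s)$ over $1\le s\le1+\lfloor\log_{12/11}(a'/a)\rfloor$.

Consider a protected pair at distance $\ell\in[a,a']$. The least $s$ with $r_s<\ell$ lies in this range, and $r_s\ge\frac{11}{12}\ell$. Thus $r_s<\ell\le2r_s$ and $d(x,P)+\ell+d(y,P)\le\frac{11}3\ell\le4r_s$, which is (1). ∎

## 3. The decomposition lemma

In Sections 3 and 4, $k=\kappa(1/20)$.

**Lemma 7.** Let $C\subseteq B(o,R)$, $\delta\in(0,1/2]$ and $J=\lceil\log_{20/19}(1/\delta)\rceil$. There are a nonempty set $P\subseteq X$ with $|P|\le(9k)^J$ and a partition of $C$ into a possibly empty *sprawl* $S$ and some *towns*, such that:

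(a) every point of $S$ is within $\delta R$ of $P$;

(b) every town lies in a ball of radius $3R/4$;

(c) any two points in different parts form a $(P,\delta R/7)$-protected pair.

*Proof.* Let $\rho_j=(19/20)^jR$. Start with $P_0=\{o\}$ and $A=C$. We maintain the invariant that at the start of round $j$, every point of $A$ is within $\rho_j$ of $P_j$.

In round $j=0,\dots,J-1$, write $\rho=\rho_j$, so that $\rho>\delta R$. Set
$$P_{j+1}=P_j\cup W_{1/20}\big(P_j,\tfrac34\rho,\tfrac32\rho\big).$$
Since $(12/11)^8>2$, we have $|P_{j+1}|\le(1+8k)|P_j|\le9k|P_j|$. Since $2\rho=\frac83\cdot\frac34\rho$, the invariant gives:
$$\text{every pair in $A$ at distance at least $\tfrac34\rho$ is $(P_j,\tfrac34\rho)$-protected.}\tag{2}$$

Now, while some $x\in A$ has $d(x,P_{j+1})>\frac{19}{20}\rho$, declare $T=A\cap B(x,\frac34\rho)$ a town and remove it from $A$. When no such $x$ remains, the invariant holds for $j+1$.

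At the end, put $P=P_J$ and $S=A$. The size bound, (a) and (b) are immediate.

For (c), consider the first removed town that contains one of the two points. It suffices to treat $u\in T$ and $v\in A\setminus T$ at the moment $T$ is removed. Let $\ell=d(u,v)$. If $\ell\ge\frac34\rho$, we are done by (2). Otherwise
$$\tfrac34\rho<d(x,v)\le\tfrac34\rho+\ell<\tfrac32\rho .$$
By (2) and Lemma 6, some $h\in P_{j+1}$ then $\frac1{20}$-serves the pair $x,v$. As $d(x,h)>\frac{19}{20}\rho$,
$$0\le d(v,h)\le\tfrac{21}{20}\big(\tfrac34\rho+\ell\big)-\tfrac{19}{20}\rho=\tfrac{21}{20}\ell-\tfrac{13}{80}\rho .$$
In particular $\ell\ge\frac{13}{84}\rho\ge\delta R/7$.

Let $\tau=d(u,P)+d(v,P)$. The invariant gives $\tau\le2\rho$, so
$$\tau\le\ell+2d(v,h)\le\tfrac{31}{10}\ell-\tfrac{13}{40}\rho\le\tfrac{31}{10}\ell-\tfrac{13}{80}\tau .$$
Thus $\frac{93}{80}\tau\le\frac{31}{10}\ell$, that is, $\tau\le\frac83\ell$. ∎

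## 4. Proof of Theorem 4

Scale so that the smallest distance is $1$. Let $\delta\le1/40$, to be fixed later, and put $R_i=(3/4)^i\alpha$. Let $L=O(\log2\alpha)$ be least with $2R_L<1$. Let $m=O(\log(1/\delta))$ be least with $(3/4)^m\le\delta^2$.

### 4.1 A random hierarchy

We build a rooted tree of *clusters*. The root is $X$, the children of a cluster partition it, and each cluster of depth $i$ lies in a ball of radius $R_i$. Equal sets at different depths count as different nodes.

For a cluster $C$ of depth $i<L$, apply Lemma 7 with $R=R_i$. This gives a set $P_C$, a sprawl $S_C$, and towns. Each town becomes a child of $C$.

The sprawl is split using a set $Z_C$ of centres. We consider two variants: either $Z_C=X$ for all $C$, or $Z_C=P_C$ for all $C$. With fresh randomness, choose a uniform order of $Z_C$ and an independent uniform radius $\sigma\in[R_{i+2},R_{i+1}]$. Assign each point of $S_C$ to the first centre within distance $\sigma$. Such a centre exists because $\delta R_i\le R_{i+2}$. The nonempty classes are the remaining children of $C$.

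Clusters of depth $L$ are singletons. Extend each by a chain of singletons down to depth $L+m$.

For $C$ of depth $i<L$, call a pair *protected at $C$* if it is $(P_C,\delta R_i/7)$-protected. Let
$$W_C=W_\eta(P_C,\ \delta R_i/7,\ 2R_i).$$
This set $\eta$-serves every pair of points of $C$ that is protected at $C$.

The *portal set* $Q_C\subseteq C$ consists of $W_C\cap C$, together with one point of $C\cap B(p,\delta R_i)$ for each $p\in P_C$ for which this intersection is nonempty. Every point of $S_C$ is within $2\delta R_i$ of $Q_C$. All portal sets have size at most
$$q=\kappa(\eta)\,(9k)^J\cdot O(\log(1/\delta)).$$

### 4.2 The host graph

**Lemma 8.** There is a graph $H$ on $X$, with edge lengths given by $d$ and treewidth at most $(m+1)q+1$, such that for every cluster $C$ of depth $i<L$, every $u\in C$ and every $p\in Q_C$,
$$d_H(u,p)\le d(u,p)+20\delta^2R_i .$$

*Proof.* For $C$ of depth $i<L$, let $\Pi(C)$ be the set of its descendants of depth $i+m$ that meet $Q_C$. Thus $|\Pi(C)|\le q$. For deeper $C$, let $\Pi(C)=\emptyset$.

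Define a graph $\Gamma$ on the nodes of the hierarchy. It contains all tree edges. In addition, for each $C$ of depth $i<L$, it joins every descendant of $C$ of depth $i+m$ to every node of $\Pi(C)$.

Give each node $A$ a bag containing $A$, its parent, and $\Pi(C)$ for each ancestor $C$ that is between $0$ and $m$ levels above $A$. These bags cover the edges of $\Gamma$ and have size at most $(m+1)q+2$.

A node $A'$ occurs in its own bag and in those of its children. It belongs to $\Pi(C)$ for at most one $C$. In that case it also occurs in the bags of all descendants of $C$ between $0$ and $m$ levels below $C$, and these form a subtree containing $A'$. So the bags form a tree decomposition of $\Gamma$.

Assign *leaders* bottom-up: the leader of a leaf $\{x\}$ is $x$, and every other node inherits the leader of one child. The nodes with leader $x$ form a path in the tree. Contract that path to a vertex $x$, and give each resulting edge $xy$ length $d(x,y)$. This is $H$. Contraction does not increase treewidth.

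Let $j=i+m$, and let $A\ni u$ and $A'\ni p$ be the clusters of depth $j$. Following leaders upwards joins $u$ to the leader of $A$ by a walk of length at most $\sum_{s\ge j}2R_s=8R_j$. The same holds for $p$ and $A'$. Since $A'\in\Pi(C)$, the two leaders are equal or adjacent, and their distance is at most $d(u,p)+4R_j$. The total is at most $d(u,p)+20R_j$, and $R_j\le\delta^2R_i$. ∎

By the triangle inequality, $d_H\ge d$.

### 4.3 Distortion

Fix $u\ne v$ and let $\ell=d(u,v)$. For $w\in\{u,v\}$, call a depth $i<L$ *bad for $w$* if the cluster $C\ni w$ of depth $i$ satisfies both of the following:

* $w\in S_C$;
* $S_C\cap B(w,\ell)$ is not contained in a single child of $C$.

Let $Y$ be the sum of $R_i$ over all depths that are bad for $u$ or for $v$.

**Lemma 9.** Always $d_H(u,v)\le(1+\eta+280\delta)\ell+5\delta Y$.

*Proof.* Let $C_0\supseteq\dots\supseteq C_s$ be the clusters containing both $u$ and $v$, indexed by depth. Then $s<L$.

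Suppose some $i\le s$ is bad, say for $u$. Then $u$ is within $2\delta R_i$ of a portal of $C_i$. Routing through that portal by Lemma 8 gives
$$d_H(u,v)\le\ell+4\delta R_i+40\delta^2R_i\le\ell+5\delta Y.$$

Now suppose that no $i\le s$ is bad for $u$ or $v$. Then:

> (∗) If $j\le s$, $w\in\{u,v\}$, and $y\in C_j\cap B(w,\ell)$ lies in a different child of $C_j$ than $w$, then the pair $w,y$ is protected at $C_j$.

Indeed, $w$ and $y$ are not in the same town. They are not both in the sprawl, since $j$ is not bad. So Lemma 7(c) applies.

By (∗), the pair $u,v$ is protected at $C_s$. Let $i$ be least such that it is protected at $C_i$, and let $h\in W_{C_i}$ be a point that $\eta$-serves it.

We claim that $h\in C_i$. Suppose not. By symmetry assume $d(u,h)\le d(v,h)$, so that $d(u,h)\le(1+\eta)\ell/2\le\ell$. The deepest cluster containing both $u$ and $h$ is some $C_j$ with $j<i$. By (∗), the pair $u,h$ is protected at $C_j$. Hence $\ell\ge d(u,h)\ge\delta R_j/7$. Moreover, with $P=P_{C_j}$,
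$$
\begin{aligned}
d(u,P)+d(v,P)&\le d(u,P)+d(h,P)+d(h,v)\\
&\le\tfrac83d(u,h)+d(h,v)\\
&\le\tfrac{11}6\big(d(u,h)+d(h,v)\big)\le\tfrac{11}6\cdot\tfrac{21}{20}\,\ell\le\tfrac83\ell .
\end{aligned}
$$
So $u,v$ is protected at $C_j$, contradicting the choice of $i$.

Thus $h\in Q_{C_i}$. Lemma 8 and $\ell\ge\delta R_i/7$ give
$$d_H(u,v)\le(1+\eta)\ell+40\delta^2R_i\le(1+\eta+280\delta)\ell.\qquad∎$$

**Lemma 10.** We have $\mathbb E\,Y\le22\beta\ell$, where $\beta=1+\ln n$ in the variant $Z_C=X$, and $\beta=L(1+J\ln 9k)$ in the variant $Z_C=P_C$.

*Proof.* Fix $w\in\{u,v\}$ and condition on the hierarchy down to depth $i$. Let $C\ni w$ be the cluster of depth $i$. List $Z_C$ as $z_1,z_2,\dots$ by increasing distance from $w$, breaking ties in a fixed way. Put $I_s=[d(w,z_s)-\ell,\ d(w,z_s)+\ell]$.

Suppose $w\in S_C$. Let $z_s$ be the first centre in the random order with $d(w,z_s)\le\sigma+\ell$. Then $z_s$ precedes $z_1,\dots,z_{s-1}$, and no earlier centre takes a point of $B(w,\ell)$. If $d(w,z_s)\le\sigma-\ell$, then $z_s$ takes all of $S_C\cap B(w,\ell)$.

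So if $i$ is bad for $w$, there is an $s$ such that $\sigma\in I_s$ and $z_s$ is first among $z_1,\dots,z_s$. The range of $\sigma$ has length $3R_i/16$. The conditional probability therefore satisfies
$$R_i\Pr[i\text{ is bad for }w]\le\frac{16}3\sum_s\frac1s\,\big|I_s\cap[R_{i+2},R_{i+1}]\big| .$$

If $Z_C=X$, the intervals $I_s$ depend neither on $i$ nor on the conditioning. The intervals $[R_{i+2},R_{i+1}]$ have disjoint interiors, so the sum over $i$ is at most $\frac{32}3\ell(1+\ln n)$.

If $Z_C=P_C$, each of the $L$ depths contributes at most $\frac{32}3\ell(1+J\ln9k)$.

Adding the bounds for $u$ and $v$ proves the lemma. ∎

Use the variant with the smaller $\beta$. Then $\beta=O(\Lambda\log(1/\delta))$, and Lemmas 9 and 10 give
$$\mathbb E\,d_H(u,v)\le(1+\eta+280\delta+110\delta\beta)\,\ell\le\big(1+\varepsilon/2+O(\Lambda\sqrt\delta)\big)\ell .$$
Choose $\delta=c_0(\varepsilon/\Lambda)^2$ for a small absolute constant $c_0>0$. The distortion is then at most $1+\varepsilon$. Since $J,m=O(\log(1/\delta))$, the treewidth is at most
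$$(m+1)q+1\le\kappa(\eta)\,(1/\delta)^{O(\log2k)}=\kappa(\eta)\,(2\Lambda/\varepsilon)^{O(\log2k)}.$$

The hierarchy has at most $n(L+m+1)$ nodes. Each needs $O(\log(1/\delta))$ hub sets and polynomially much other work. The tree decomposition is explicit in Lemma 8. This proves Theorems 4 and 1. ∎

## 5. Proof of Theorem 2

### 5.1 The graph

A *label* is a string $a=(a_0,\dots,a_{D-1})\in\{0,\dots,b-1\}^D$. A *height* is an integer $t\in[0,2^D]$. For $0<t<2^D$, the *type* of $t$ is the largest $i$ such that $2^i$ divides $t$. The heights $0$ and $2^D$ have no type.

For each label $a$, take a path $(0,a),(1,a),\dots,(2^D,a)$, whose edges carry the label $a$. Identify $(t,a)$ with $(t,a')$ whenever $t$ has type $i$ and $a,a'$ differ only in coordinate $i$. Write $[t,a]$ for the resulting vertex, and $F_D$ for the resulting unweighted graph.

Consecutive heights never have the same type, so $F_D$ is simple. It has $(2b)^D$ edges and at most $2(2b)^D$ vertices. A walk may change coordinate $i$ of its label exactly when it is at a height of type $i$. In particular, $F_D$ is connected.

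To obtain $G_{b,D}$, give each edge with label $a$ the length
$$1+\frac{|\{i:a_i\ne0\}|}{D+1}\in[1,2).$$
Every edge is then the unique shortest path between its ends.

### 5.2 Its highway dimension

Let $M_j$ be the set of vertices $[t,a]$ such that $2^j$ divides $t$ and $a_i=0$ for all coordinates $i<j$. Thus $M_0=V$.

**Lemma 11.**

(a) A shortest path whose heights span an interval of length $s$ has length at most $4s$.

(b) Every shortest path of length more than $8\cdot2^j$ meets $M_j$.

(c) Every ball of radius $128\cdot2^j$ contains at most $257b^{10}$ vertices of $M_j$.

*Proof.* (a) Let the path have height range $[t_0,t_1]$ and ends $[t,a]$, $[t',a']$, where $t\le t'$ and $a,a'$ label its end edges. Then $a$ and $a'$ differ only in coordinates that are types of heights in $[t_0,t_1]$.

Walk from $[t,a]$ down to height $t_0$. Then walk up to $t_1$, changing each coordinate to its value in $a'$ when possible. Finally walk down to $t'$. This walk joins the same ends and has at most $2s$ edges, each of length less than $2$.

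(b) Suppose a shortest path visits two vertices at heights of type $i$. Then all its edges between them have $a_i=0$. Otherwise, setting coordinate $i$ to zero on those edges would give a strictly shorter walk with the same ends.

The claim is trivial for $j=0$, so let $j\ge1$. By (a), the height range has length more than $2^{j+1}$. It therefore contains $[t-2^{j-1},t+2^{j-1}]$ for some multiple $t$ of $2^j$.

Follow the path from a lowest vertex to a highest one, and let $z$ be a vertex of height $t$ on the way. For each $i<j$, we visit height $t-2^i$ before $z$ and height $t+2^i$ after $z$. Both have type $i$. So the edges of the path at $z$ have $a_i=0$ for all $i<j$, and $z\in M_j$.

(c) The heights in the ball lie in an interval of length $256\cdot2^j$, which contains at most $257$ multiples of $2^j$. At most ten types $i\ge j$ occur in this interval: the types $j,\dots,j+8$ and at most one larger type.

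Every vertex of the ball is reached from the centre by a path inside the ball. So it has a label that agrees with a fixed label of the centre in all other coordinates $i\ge j$. A vertex of $M_j$ in the ball is thus determined by its height and at most ten coordinates. ∎

Part (a) gives $2^D\le\alpha\le2^{D+2}$. Put $k=257b^{10}$.

*Verification of (H1) for $c\le8$.* If $r\ge8$, choose $j$ with $8\cdot2^j\le r<16\cdot2^j$. If $r<8$, let $j=0$. By Lemma 11, $M_j\cap B(v,cr)$ has size at most $k$ and hits all the required paths.

*Verification of (H2).* Let $Q$ extend, as in (H2), to a shortest path $Q'$ of length more than $r$ that contains a vertex $y\in B(v,2r)$.

If $r<8$, then $Q$ meets $B(v,18)$, which has at most $k$ vertices by Lemma 11(c) with $j=0$.

If $r\ge8$, take a subpath of $Q'$ containing $y$ with length in $(r,r+2]$, and delete its two end vertices. What remains is a subpath of $Q$ of length more than $r-4\ge r/2$, contained in $B(v,4r)$. It is hit by the set from (H1) with $c=8$ and scale $r/2$.

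Properties (H3) and (H4) follow. This proves part 1 of Theorem 2.

### 5.3 Two lemmas

**Lemma 12.** Let $m\ge1$. If $F'$ is obtained from $F_m$ by deleting at most $b^m/4$ edges, then $\mathrm{tw}(F')+1\ge b^{m-1}/4$.

*Proof.* We use the standard separator property [15]: for any vertex set $W$, there is a set $S$ of at most $\mathrm{tw}(F')+1$ vertices such that each component of $F'-S$ contains at most half of $W$. Apply it to the $b^m$ vertices of height $2^m$.

Choose independent uniform labels $a,a'$. In $F_m$, walk upwards from $[0,a]$ to $[2^m,a']$, changing coordinate $i$ from $a_i$ to $a'_i$ at height $2^i$. At every step the current label is uniform. So each edge is used with probability $b^{-m}$, and each vertex with probability at most $b^{1-m}$.

By the choice of $S$, the walk lies in $F'-S$ with probability at most $1/2$. Hence $\frac12\le\frac14+|S|\,b^{1-m}$. ∎

The next lemma is a variant of the subdivision lemma in [6].

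**Lemma 13.** Let $K$ be obtained from a simple graph $F$ by replacing every edge with a path of $\ell$ unit edges, where $4$ divides $\ell$. Let $H$ be a weighted graph with $V(H)\supseteq V(K)$ and $d_H\ge d_K$ on $V(K)$. Call an edge of $F$ *broken* if its path contains an edge $xy$ with $d_H(x,y)\ge\ell/2$. Then $F$ minus its broken edges is a minor of $H$.

*Proof.* For a vertex $v$ of $F$, let the piece $U_v$ consist of $v$ and the first $\ell/4$ edges of each unbroken path at $v$. For an unbroken edge $e$, let the piece $U_e$ consist of the middle $\ell/2$ edges of its path. Any two pieces are at distance at least $\ell/2$ in $K$, except $U_v$ and $U_e$ with $v\in e$, which share a vertex.

For a piece $U$, let $\hat U\subseteq H$ consist of $V(U)$ and a shortest $H$-path for each edge of $U$. It is connected, and each of its vertices is at $H$-distance less than $\ell/4$ from $V(U)$. Since $d_H\ge d_K$, these subgraphs are pairwise disjoint, apart from the exception above.

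For an unbroken edge $e=vw$, the subgraph $\hat U_e$ contains a path from $\hat U_v$ to $\hat U_w$ whose interior avoids both. The sets $\hat U_v$ and these paths form the required minor. ∎

### 5.4 Subdivided copies at every scale

Let $m\ge1$ and $0\le i\le D-m$. Call the coordinates $i,\dots,i+m-1$ *free*. Fix values for all other coordinates, and fix a block of heights $[t_0,t_0+2^{i+m}]$ with $t_0$ divisible by $2^{i+m}$. Let $K$ be the subgraph of $F_D$ formed by the edges in this block whose labels have the fixed values.

Within $K$, identifications occur only at heights whose type is free. These are the interior heights of the block that are divisible by $2^i$. So $K$ is a copy of $F_m$ with every edge replaced by a path of $2^i$ edges. It has $b^m2^{m+i}$ edges. For fixed $i$ and $m$, these *copies* partition the edges of $F_D$.

We claim that $d_K\le d$ on $V(K)$, where $d_K$ counts edges and $d$ is the metric of $G_{b,D}$. Fold the heights into the block by
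$$\varphi(t)=t_0+\mathrm{dist}\big(t-t_0,\ 2^{i+m+1}\mathbb Z\big).$$
Let $\bar a$ be the label $a$ with its non-free coordinates overwritten by the fixed values. Since $\varphi(t)\equiv\pm t\pmod{2^{i+m}}$, the map $\varphi$ preserves every free type. Hence $[t,a]\mapsto[\varphi(t),\bar a]$ is well defined. It sends edges of $F_D$ to edges of $K$ and fixes $K$. All edge lengths are at least $1$, so the claim follows.

### 5.5 Summing over the scales

If $D/\varepsilon\le512$, part 2 of Theorem 2 is trivial. Otherwise choose the integer $m\ge2$ with
$$2^{m+7}<D/\varepsilon\le2^{m+8}.$$
Since $\varepsilon\ge2^{-D/4}$, we have $m+7<\log D+D/4\le D/2+5$. Thus $D-m-2>D/2$.

Let $H$ be any graph with $d_H\ge d$ on $V$ and $\mathrm{tw}(H)+1<b^{m-1}/4$. For an edge $xy$ of $G_{b,D}$, define its *excess*
$$\xi(xy)=\frac{d_H(x,y)}{d(x,y)}-1\ge0.$$

Fix $i$ with $3\le i\le D-m$. By Lemmas 12 and 13, in every copy $K$ at scale $i$, more than $b^m/4$ edges of $F_m$ are broken. So more than $b^m/4$ edges $xy$ of $K$ have $d_H(x,y)\ge2^{i-1}$. Each of these has excess at least $2^{i-2}-1\ge2^{i-3}$. The copies partition the edges, so at least a $2^{-m-i-2}$ fraction of all edges have excess at least $2^{i-3}$.

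Every $\xi\ge0$ satisfies $\xi\ge\sum_{i\ge3}2^{i-4}\,\mathbf 1[\xi\ge2^{i-3}]$. The average excess is therefore at least
$$\sum_{i=3}^{D-m}2^{i-4}\,2^{-m-i-2}=\frac{D-m-2}{2^{m+6}}>\frac{D}{2^{m+7}}>\varepsilon .$$

In a stochastic embedding with distortion $1+\varepsilon$, the expected average excess is at most $\varepsilon$. So some $H$ in its support satisfies
$$\mathrm{tw}(H)+1\ge\frac{b^{m-1}}4\ge\frac14\Big(\frac D{512\,\varepsilon}\Big)^{\log b}.$$
This proves Theorem 2. ∎

## 6. Consequences

**Proof of Theorem 3.** The lower bound is Lemma 12 with $m=D$, together with $\alpha\le2^{D+2}$.

For the upper bound, scale the smallest distance to $1$ and put $\delta=1/(2\alpha)$. Apply Lemma 7 to a set $C$ contained in a ball of radius $R\le\alpha$. Since $\delta R<1$, the sprawl is contained in $P$.

Build $W=W_0(P,\delta R/7,2R)$ from the sets of Lemma 5(a). It hits every shortest path between a protected pair of points of $C$. In particular, it contains an end of every edge that joins two different towns.

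Thus, after deleting the $(2\alpha)^{O(\log2k)}$ vertices of $P\cup W$, every component of $G[C]$ lies in one town, and hence in a ball of radius $3R/4$. Start from $C=V$ and recurse on the components. After $O(\log2\alpha)$ levels only singletons remain. The treewidth is at most the largest total number of vertices deleted along one branch, which is $(2\alpha)^{O(\log2k)}$. ∎

**Approximation schemes.** Travelling Salesman, Steiner Tree and Facility Location can be solved exactly in time $n^{O(t)}$ on graphs of treewidth $t$; see the algorithms cited in [11, Section 8]. Solve the problem on the graph $H$ from Theorem 1. By linearity of expectation, the optimum in $H$ has expected cost at most $1+\varepsilon$ times the optimum in $G$. Since $V(H)=V$ and $d_H\ge d$, the solution transfers to $G$ at no extra cost.

This gives randomized approximation schemes running in time $\exp\big((2\log n/\varepsilon)^{O(\log2k)}\big)$ under (H4) alone. Theorem 2 shows that the route to polynomial time through embeddings of treewidth $O(\log n)$, which works for minor-free graphs [14], is not available for all graphs of bounded highway dimension.
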